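\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\lt}{\mathfrak t}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Rationality over the adjoint quotient]{Rationality over the adjoint quotient\\ for non-split reductive groups}
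\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a field $k$ of characteristic $\ne2$, not necessarily split, with Lie algebra $\g$. We decide whether $k(\g)/k(\g)^G$ and $k(G)/k(G)^G$ are purely transcendental for every $G$ without a factor of type ${}^2A_6$ or ${}^2A_8$. They are so if and only if $G$ is quasi-split and its simple factors have types ${}^1A_n$, $C_n$, $G_2$, ${}^2A_2$ or ${}^2A_4$. Otherwise they are not even retract rational. For quasi-split groups of type ${}^2A_6$ we prove retract rationality.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a field $k$. Let $V$ be either $\g$ with the adjoint action or $G$ with the conjugation action. Colliot-Th\'el\`ene, Kunyavski\u\i, Popov and Reichstein \cite{CKPR} asked whether $k(V)$ is rational (purely transcendental), or stably rational, over $k(V)^G$.

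\subsection*{Previous results}
For simple groups in characteristic $0$, it is shown in \cite{CKPR} that the extension is rational if $G$ is split of type $A_n$ or $C_n$, and is not stably rational if $G$ is not of type $A_n$, $C_n$ or $G_2$. That paper also shows that the quotient map has a rational section when $G$ is quasi-split. Premet \cite{Pr} obtained analogues of the negative results in large characteristic. Anderson, Florence and Reichstein \cite{AFR} proved that $k(\g)/k(\g)^G$ is rational for the split group of type $G_2$. This completed the answer for \emph{split} groups in characteristic $0$.

The Gelfand--Kirillov problem, which motivated \cite{AFR}, has recently been settled by Gavrish \cite{Ga} for reductive Lie algebras over algebraically closed fields: the answer is positive only in type $A$. That work does not address the present question for non-split groups. To my knowledge, the question has remained open for the quasi-split unitary groups.

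\subsection*{New results}
A geometrically integral variety $X$, or its function field, is \emph{retract rational} if the inclusion of some dense open $U\subset X$ factors through an open subset of an affine space. Rational implies stably rational, which implies retract rational, which implies unirational.

Write $G^{\rm ad}=\prod_iR_{k_i/k}G_i$ with each $G_i$ absolutely simple over $k_i$. Let
\[
\cR=\{\,{}^1A_n,\ C_n,\ G_2,\ {}^2A_2,\ {}^2A_4\,\},
\]
with the usual identifications $B_2=C_2$ and $D_3=A_3$.

\begin{theorem}\label{main}
Assume $\Char k\ne2$, and let $V=\g$ or $V=G$.
\begin{enumerate}
\item[(a)] If $G$ is not quasi-split, then $k(V)/k(V)^G$ is not unirational.
\item[(b)] If $G$ is quasi-split and every $G_i$ has type in $\cR$, then $k(V)/k(V)^G$ is rational.
\item[(c)] If $G$ is quasi-split and every $G_i$ has type in $\cR\cup\{{}^2A_6\}$, then $k(V)/k(V)^G$ is retract rational.
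\item[(d)] If some $G_i$ has type outside $\cR\cup\{{}^2A_6,{}^2A_8\}$, then $k(V)/k(V)^G$ is not retract rational.
\end{enumerate}
For $V=G$, parts {\rm(a)--(c)} also hold in characteristic $2$.
\end{theorem}

\begin{corollary}
Assume $\Char k\neq2$. Let $h$ be a nondegenerate hermitian form of rank $n\ge2$, $n\ne7,9$, over a quadratic field extension of $k$, and let $G=\mathrm{SU}(h)$. Then $k(\g)/k(\g)^G$ is rational if $h$ has Witt index $\lfloor n/2\rfloor$ and $n\in\{2,3,5\}$. Otherwise it is not stably rational.
\end{corollary}

The main new content concerns unitary groups: rationality for $\mathrm{SU}_3$ and $\mathrm{SU}_5$, retract rationality for $\mathrm{SU}_7$, and the negative answer for even $n\ge4$ and odd $n\ge11$. For odd $n$ the Brauer obstruction of \cite{CKPR} vanishes (Remark~\ref{brauer}), and we construct a different obstruction in Section~\ref{eleven}.

The theorem also gives the negative results of \cite{CKPR} in every odd characteristic, and the group version of \cite{AFR} in every characteristic. Part (a) is elementary and may be folklore. For the split group of type $G_2$ we use the geometric result of \cite{AFR}.

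Two cases are not settled here. I do not know whether ``retract rational'' can be improved to ``rational'' in type ${}^2A_6$, and I do not decide the quasi-split type ${}^2A_8$.

\section{Reduction to the varieties $G/T$}

From now on $K$ denotes an infinite field. Retract rationality is a birational invariant, and is preserved by products and by separable Weil restriction. If $X\times Y$ is retract rational over $K$, then so is $X$: the set $Y(K)$ is dense, and we restrict to $X\times\{y\}$ for a general $y\in Y(K)$. In particular, retract rationality is a stable birational invariant. We also use that $K$-points are dense in a connected reductive $K$-group.

\subsection{The generic orbit}
Assume $G\neq1$, and assume $\Char k\ne2$ if $V=\g$. Let $T_0$ be a maximal $k$-torus, with normalizer $N_0$ and Weyl group $W$. Put $V_0=\operatorname{Lie}T_0$ or $V_0=T_0$, according as $V=\g$ or $V=G$.

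Let $V_0^\circ\subset V_0$ be the open set of points $x$ with trivial stabilizer in $W$ such that $d\alpha(x)\ne0$, respectively $\alpha(x)\neq1$, for all roots $\alpha$. It is nonempty. This is clear unless $V=\g$ and $\Char k=p$ is odd. In that case $d\alpha\ne0$ because $\langle\alpha,\alpha^\vee\rangle=2$, and $W$ acts faithfully on $V_0$ because finite subgroups of $\mathrm{GL}_r(\ZZ)$ inject into $\mathrm{GL}_r(\ZZ/p)$.

The map $G/T_0\times V_0^\circ\to V$, $(g,x)\mapsto g\cdot x$, is \'etale by the condition on roots. Points of $V_0^\circ$ have connected stabilizer $T_0$, so an element of $G$ carrying one of them to another lies in $N_0$. Hence the map identifies $(G/T_0\times V_0^\circ)/W$ with an open subset $V^\circ\subset V$. We obtain a smooth morphism
\[
\pi\colon V^\circ\to Y:=V_0^\circ/W
\]
whose geometric fibres are orbits isomorphic to $G/T_0$. Thus $k(Y)=k(V)^G$, and $k(V)$ is the function field of the generic fibre $X_\eta$. This fibre is the twist of $G/T_0$ by a $W$-torsor over $k(Y)$.

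In characteristic $0$, parts (2) and (3) of the next proposition are essentially in \cite{CKPR}.

\begin{proposition}\label{red}
\begin{enumerate}
\item If $X_\eta$ has a rational point, then $G$ is quasi-split.
\item If $G$ is quasi-split, then $X_\eta\cong G_{k(Y)}/T$ for a maximal torus $T$ of $G_{k(Y)}$.
\item If $X_\eta$ is retract rational, then so is $G_K/T$ for every infinite field $K\supset k$ and every maximal torus $T\subset G_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lang's theorem we may assume $k$ infinite. The map $\pi$ has a section over a dense open $Y'\subset Y$. Choose a Borel subgroup $B\supset T_0$ over a separable closure $k_s$. For $\sigma\in\mathrm{Gal}(k_s/k)$, let $w_\sigma\in W(k_s)$ be the element carrying $\sigma(B)$ to $B$.

The twisted action $x\mapsto w_\sigma\sigma(x)$ defines a $k$-form of $V_0$. This form is a vector space or a torus, so its rational points are dense. Choose such a point $x\in V_0^\circ(k_s)$ with $\pi(x)\in Y'$. Then $\pi(x)\in Y'(k)$, so $g\cdot x\in V(k)$ for some $g\in G(k_s)$. The element $g^{-1}\sigma(g)$ carries $\sigma(x)$ to $x$. It therefore lies in $N_0$ and represents $w_\sigma$. Hence $gBg^{-1}$ is Galois stable.

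(2) Take $T_0$ inside a Borel $k$-subgroup. By a theorem of Gille \cite{Gi} and Raghunathan \cite{Ra}, for a quasi-split group over a field $K$, every class in $H^1(K,W)$ is the image of an $N_0$-valued cocycle of the form $g^{-1}\sigma(g)$ with $g\in G(K_s)$. Equivalently, every twist of $G/T_0$ by a $W$-torsor has a rational point. Let $T$ be the stabilizer of such a point of $X_\eta$.

(3) The factorization in the definition of retract rationality spreads out over a dense open $Y'\subset Y$. So all fibres of $\pi$ over $Y'$ are retract rational. A general $K$-point $x$ of $\operatorname{Lie}T$, respectively $T$, lies in $\pi^{-1}(Y')$. The fibre through $x$ is $G_K/T$.
\end{proof}

\begin{theorem}\label{tori}
Let $G$ be a quasi-split absolutely simple group over $k$.
\begin{enumerate}
\item If $G$ has type in $\cR$, then $G_K/T$ is rational for every infinite field $K\supset k$ and every maximal torus $T\subset G_K$.
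\item If $G$ has type ${}^2A_6$, then every such $G_K/T$ is retract rational.
\item If $\Char k\ne2$ and $G$ has type outside $\cR\cup\{{}^2A_6,{}^2A_8\}$, then some such $G_K/T$ is not retract rational.
\end{enumerate}
\end{theorem}

\begin{proof}[Theorem~\ref{tori} implies Theorem~\ref{main}]
A unirational variety over an infinite field has a rational point, so (a) follows from Proposition~\ref{red}(1).

The variety $G_K/T$ does not change on passing to the adjoint group. It is therefore the product of the Weil restrictions, from $K\otimes_kk_i$ to $K$, of varieties $G_i/T_i$. So (b) and (c) follow from Proposition~\ref{red}(2).

For (d), we may assume by (a) that $G$ is quasi-split. Choose $K\supset k_i$ and $T_i\subset(G_i)_K$ as in Theorem~\ref{tori}(3). Since $K$ is a factor of $K\otimes_kk_i$, the variety $(G_i)_K/T_i$ is a direct factor of some $G_K/T$. The latter is then not retract rational, and Proposition~\ref{red}(3) applies.
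\end{proof}

The rest of the paper proves Theorem~\ref{tori}.

\subsection{Trace forms}\label{trace}
Let $E$ be an \'etale $K$-algebra and $A$ a quadratic \'etale $E$-algebra, with norm $N(z)=z\bar z$. Put
\[
R=R_{A/K}\Gm,\qquad T=\ker(N\colon R\to R_{E/K}\Gm).
\]
For $y\in E^\times$ we define a form $b_y$ in two settings.
\begin{itemize}
\item[(U)] $K'/K$ is a separable quadratic field extension, $A=E':=E\otimes K'$, and $b_y$ is the hermitian form $h_y(z,z')=\Tr_{E'/K'}(yz\bar z')$.
\item[(O)] $\Char K\ne2$, and $b_y$ is the quadratic form $\Tr_{E/K}(yN(z))$ on $A$, or else the orthogonal sum of this form with $\qf1$.
\end{itemize}
Fix $y^0\in E^\times$ and put $b=b_{y^0}$. Then $T$ is a maximal torus of $G=\mathrm U(b)$, respectively $G=\mathrm{SO}(b)$. Every maximal torus of the unitary group of a hermitian space over $K'$ arises as in (U), with $E'$ its commutant in the endomorphism algebra.

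Let $\widetilde X$ be the variety of pairs $(y,\varphi)$, where $y\in R_{E/K}\Gm$ and $\varphi\colon b_y\to b$ is an isometry. In case (O) this variety has two components, exchanged by any reflection of $b$, and we keep the component of $(y^0,\mathrm{id})$. The action
\[
(g,z)\cdot(y,\varphi)=(yN(z),\,g\varphi z)
\]
identifies $\widetilde X$ with $(G\times R)/T$. So $\widetilde X\to G/T$ is an $R$-torsor. By Hilbert's Theorem 90, $\widetilde X$ is stably birational to $G/T$.

\begin{lemma}\label{path}
Suppose that $G/T$ is retract rational, and let $y^\infty\in E^\times$ satisfy $b_{y^\infty}\cong b$. Then there is $y\in(E\otimes K(x))^\times$, regular at $x=0$ and $x=\infty$ with values $y^0$ and $y^\infty$, such that $b_y\cong b$ over $K(x)$.
\end{lemma}

\begin{proof}
Lift $y^0,y^\infty$ to points of $\widetilde X(K)$. Let $U\to U'\to\widetilde X$, with $U'\subset\mathbb A^d$ open, be as in the definition of retract rationality. After translating by a general element of $(G\times R)(K)$, we may assume that $U$ contains both points. Let $p_0,p_\infty$ be their images in $U'$. Map the line $(p_0+xp_\infty)/(1+x)$ to $\widetilde X$ and take the first coordinate.
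\end{proof}

\section{Rationality: proof of Theorem~\ref{tori}(1)}\label{pos}

The characteristic is arbitrary in this section and the next. We use the following device from \cite[\S9]{CKPR} and \cite{AFR}. Recall that a group is \emph{special} if all its torsors over fields are trivial.

\begin{lemma}\label{special}
Let $H\subset G$ be a smooth subgroup that is special and rational. Suppose that a dense open subset of $H\backslash G$ is a $T$-torsor over a variety $B$. Then $G/T$ is birational to $H\times B$.
\end{lemma}

\begin{proof}
The preimage in $G$ of that open subset is an $(H\times T)$-torsor over $B$. Its quotient by $T$ is an $H$-torsor over $B$, which is generically trivial.
\end{proof}

\subsection*{Split groups}
For $G=\mathrm{GL}_n$ or $\mathrm{Sp}_{2n}$, let $H$ be the stabilizer of a nonzero vector. It is a semidirect product of $\mathrm{GL}_{n-1}$ or $\mathrm{Sp}_{2n-2}$ with a split unipotent group, so it is special and rational.

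For $\mathrm{GL}_n$ we have $T=R_{E/K}\Gm$ and $H\backslash G\cong E\smallsetminus0$, so $B$ is a point. For $\mathrm{Sp}_{2n}$, the torus $T$ is the norm one torus of some $A/E$ as in \S\ref{trace}, and $H\backslash G\cong A\smallsetminus0$. We may take $B=R_{E/K}\Gm$, which is rational.

For the split group of type $G_2$, \cite[Proposition~5 and Lemma~6]{AFR} show that the twist of $G/T_0$ by any $W$-torsor over any field is rational. Every $G_K/T$ is such a twist.

\subsection*{Unitary groups of odd degree}
Consider setting (U), with $\dim E=n=2m+1\geq3$ and $b$ of Witt index $m$. Put $\bar G=G/\mathrm U_1$ and $\bar T=T/\mathrm U_1$, where $\mathrm U_1$ is the centre. The variety $Z$ of totally isotropic $m$-dimensional subspaces is $P\backslash\bar G$ for a parabolic subgroup $P$. The Levi factor of $P$ is
\[
(R_{K'/K}\mathrm{GL}_m\times\mathrm U_1)/\mathrm U_1\cong R_{K'/K}\mathrm{GL}_m ,
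\]
so $P$ is special and rational. Define
\[
I=\{([y],F)\in\PP(E)\times R_{K'/K}\Gr(m,E') : y\text{ is invertible and }h_y|_F=0\}.
\]
Over an algebraic closure $\bar K$, the subspace $F$ becomes a pair of $m$-planes $F,F'\subset\bar K^n$. The condition then says that $\sum y_if_if_i'=0$ for all $f\in F$, $f'\in F'$.

Let $S'=R_{E'/K'}\Gm/\Gm$ and $S=R_{K'/K}S'$. The torus $S$ acts on $I$ by $z\cdot([y],F)=([y/N(z)],zF)$. It is transitive on the invertible classes $[y]$, with stabilizer $\bar T$. Hence $I=S\times^{\bar T}Z$. In particular $I$ is smooth and geometrically irreducible.

The action of $S$ is free on the open set where all Pl\"ucker coordinates of $F$ and $F'$ are nonzero. This set is nonempty because $Z_{\bar K}$ is irreducible and maps onto both Grassmannians. So Lemma~\ref{special} applies to $P\subset\bar G$, with $B$ birational to $Z/\bar T$ and to $I/S$. It remains to show that $B$ is rational for $n=3,5$.

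\smallskip
\emph{The case $n=3$.} The torus $S$ has a dense free orbit on the variety of lines $F$. Normalizing $F=K'\cdot1$, we see that $B$ is birational to $\{[y]\in\PP(E):\Tr y=0\}\cong\PP^1$.

\smallskip
\emph{The case $n=5$.} For general $2$-planes $F,F'\subset\bar K^5$, the coordinatewise products $ff'$ span a hyperplane whose equation $y$ has no zero coefficient. Indeed, this condition is open. It holds for $F=\operatorname{span}(1,s)$ and $F'=\operatorname{span}(1,s^2)$ when $s\in\bar K^5$ has distinct coordinates, with $y_i=\prod_{j\ne i}(s_i-s_j)^{-1}$.

It follows that the $S$-equivariant projection $I\to R_{K'/K}\Gr(2,E')$ is an isomorphism over a dense open set. So $B$ is birational to
\[
R_{K'/K}\bigl(\Gr(2,E')/S'\bigr).
\]
The quotient $\Gr(2,E')/S'$ is birational to a del Pezzo surface of degree $5$. Such a surface is rational over its ground field, by the theorem of Enriques and Swinnerton-Dyer; see \cite{Sk} for both facts. Hence $B$ is rational.\qed

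\smallskip
Geometrically, the last argument is related to the description in \cite{CKS} of the Coble fourfold by a product of two quintic del Pezzo surfaces.

\section{The group $\mathrm{SU}_7$: proof of Theorem~\ref{tori}(2)}

If $G_K$ is split, part (1) applies. Otherwise keep the notation of Section~\ref{pos}, with $n=7$ and $m=3$.

\subsection*{Step 1: $G/T$ is stably birational to $I$}
Fix a maximal totally isotropic subspace $F_0$ for $b$, and a nonzero $e_0\in F_0^\perp/F_0$. The stabilizer $H\subset\mathrm U(b)$ of $(F_0,e_0)$ is isomorphic to $P$, so it is special and rational. The map
\[
(y,\varphi)\mapsto(y,\varphi^{-1}F_0,\varphi^{-1}e_0)
\]
makes $\widetilde X$ an $H$-torsor over the variety of triples $(y,F,e)$ with $([y],F)\in I$, $e\in F^\perp/F$ and $h_y(e,e)=b(e_0,e_0)$. Given $([y],F)$ and a non-isotropic $e$, the last equation just fixes the scaling of $y$. So the variety of triples is open in a vector bundle over $I$.

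It therefore suffices to prove that $I$ is retract rational.

\subsection*{Step 2: curves of genus one give points of $I$}
A \emph{datum} over a field $\Omega\supset K$ consists of:
\begin{itemize}
\item a smooth projective curve $C$ of genus one over $\Omega$;
\item a closed embedding $\Spec(E\otimes\Omega)\to C$, with image $D$;
\item a line bundle $\cL$ of degree $3$ on $C\otimes_KK'$, with a trivialization along $D$.
\end{itemize}
The bundle $\cL\otimes\bar\cL$ descends to $C$. By Riemann--Roch there is a unique $o\in C(\Omega)$ with $\cL\otimes\bar\cL\cong\cO(D-o)$. We require $o\notin D$.

Since $\deg D=7$, restriction to $D$ identifies $H^0(\cL)$ with a $3$-dimensional subspace $F\subset E'\otimes\Omega$. It also identifies $H^0(\cL\otimes\bar\cL)$ with a hyperplane $y^\perp\subset E\otimes\Omega$, the orthogonal being taken for the trace pairing.

Write $D=p_1+\dots+p_7$ over $\bar\Omega$. Then $y_i=0$ if and only if a nonzero section of $\cO(D-o)$ vanishes on $D-p_i$, that is, if and only if $p_i=o$. So $y$ is invertible. As $F\cdot\bar F\subset y^\perp$, we get a point $([y],F)\in I(\Omega)$. This construction works in families.

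\subsection*{Step 3: a general point of $I$ comes from a datum}
For $([y],F)\in I$, the multiplication map $F\otimes\bar F\to E'$ has image in $y^\perp$. So its kernel has dimension at least $3$. The kernel descends to a space of forms of bidegree $(1,1)$ on $R_{K'/K}\PP(F^\vee)$, which is a form of $\PP^2\times\PP^2$.

Let $I^\circ\subset I$ be the open set where all Pl\"ucker coordinates are nonzero, the kernel has dimension exactly $3$, and it cuts out a smooth curve $C$. This complete intersection is geometrically connected, and has genus one by adjunction. The bundle $\cL=\cO(1,0)|_C$ has degree $3$.

The inclusion $F\subset E'$ gives an embedding of $\Spec E$ in $C$ and a trivialization of $\cL$ along it. The map $F\to H^0(\cL)$ is injective, hence bijective. Also $F\cdot\bar F$ spans $y^\perp$, by dimension. So the construction of Step~2 returns $([y],F)$, and $o\notin D$ because $y$ is invertible. Thus $I^\circ$ carries a family of data inducing the inclusion $I^\circ\subset I$.

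Conversely, take a datum $(C,D,\cL,\cL')$ over $\bar K$, where $\cL'$ stands for $\bar\cL$. Assume:
\begin{equation}\label{gen}
\cL\not\cong\cL',\quad\text{and no three points of $D$ form a divisor in $|\cL|$ or $|\cL'|$.}
\end{equation}
We claim that its point lies in $I^\circ$, and that the datum attached to this point is the given one.

The second condition in \eqref{gen} says that the Pl\"ucker coordinates are nonzero. Embed $C$ in $\PP^2$ by $\cL$. Since $\cL'\otimes\cL^{-1}$ has no cohomology, there is a resolution
\[
0\to\cO_{\PP^2}(-1)^3\to H^0(\cL')\otimes\cO_{\PP^2}\to\cL'\to0
\]
by \cite[Proposition~3.1]{Be}. Twist by $\cO(1)$ and take global sections. This shows that the kernel of $H^0(\cL)\otimes H^0(\cL')\to H^0(\cL\otimes\cL')$ has the three relations of the resolution as a basis. Their zero scheme in $\PP^2\times\PP^2$ is $\operatorname{Proj}\operatorname{Sym}\cL'\cong C$. This proves the claim.

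\subsection*{Step 4: nine points in the plane}
A point $(D,q)$ of
\[
\cP=R_{E/K}\PP^2\times R_{K'/K}\PP^2
\]
gives nine geometric points $p_1,\dots,p_7,q,\bar q$ of the plane. Consider the open set where they are distinct and lie on a unique cubic $C$, which is smooth. On this set put
\[
\cL=\cO_C(3)\otimes\cO(q-D),
\]
a bundle of degree $3$. Shrink the open set so that $o\notin D$. Let $\widetilde\cP$ be the variety of trivializations of $\cL|_D$ over it. Step~2 gives a morphism $\Phi\colon\widetilde\cP\to I$.

The variety $\widetilde\cP$ is open in a vector bundle over an open subset of $\cP$. As $K$ is infinite, $\cP$ is covered by affine spaces: any nine points avoid some line defined over $K$. So every point of $\widetilde\cP$ has a neighbourhood isomorphic to an open subset of an affine space. To prove that $I$ is retract rational, it is therefore enough to lift its generic point through $\Phi$ over the field $K(I)$.

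Given a datum over $\Omega$, embed $C$ in $\PP^2_\Omega$ by $|3o|$. Define $q\in C(\Omega\otimes K')$ by
\[
\cO(q)\cong\cL(D-9o).
\]
Then $\cO_C(3)\otimes\cO(q-D)\cong\cL$. Use the group law with origin $o$, and put $\varepsilon=p_1+\dots+p_7$. Then $q+\bar q=3\varepsilon$, so the nine points have sum $4\varepsilon$. Suppose that
\begin{equation}\label{gen2}
p_1,\dots,p_7,q,\bar q\text{ are distinct, and }4\varepsilon\ne0.
\end{equation}
Then $C$ is the only cubic through the nine points, and the datum comes from a point of $\widetilde\cP(\Omega)$.

Condition \eqref{gen2} is open on $I^\circ$. It remains to find one datum over $\bar K$ satisfying \eqref{gen} and \eqref{gen2}. Choose an elliptic curve $(C,o)$ and a point $(p_1,\dots,p_7,q)\in C^8$. Put
\[
\bar q=3\varepsilon-q,\qquad \cL=\cO(q+9o-D),\qquad\cL'=\cO(\bar q+9o-D).
\]
Then $\cL\otimes\cL'\cong\cO(D-o)$. The conditions $o\notin D$, \eqref{gen} and \eqref{gen2} ask that finitely many nonzero integral linear combinations of $p_1,\dots,p_7,q$ do not vanish. They hold at a general point of $C^8$.

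So the generic point of $I$ lies in $I^\circ$, satisfies \eqref{gen2}, and lifts to $\widetilde\cP$.\qed

\section{Brauer obstructions}\label{neg}

We begin the proof of Theorem~\ref{tori}(3), so $\Char k\ne2$.

Let $M$ be a Levi factor of a parabolic $K$-subgroup of $G$, and let $T\subset M$ be a maximal torus. By the big cell decomposition, $G/T$ is birational to the product of $M/T$ with an affine space.

Over $\bar k$, the types $B_n$ $(n\ge3)$ and $F_4$ have a Levi subgroup of type $B_3$. The types $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$ have one of type $D_4$. A quasi-split unitary group of degree $n$ has a Levi subgroup $R_{K'/K}\Gm\times\mathrm U_{n-2}$ with $\mathrm U_{n-2}$ quasi-split. It thus suffices to treat four groups: split $\mathrm{SO}_7$ and $\mathrm{SO}_8$, and quasi-split $\mathrm U_4$ and $\mathrm U_{11}$.

We use two standard facts.
\begin{itemize}
\item A $2$-torsion class in $\Br K(x)$ with trivial residues at all closed points of $\PP^1_K$ comes from $\Br K$ (Faddeev).
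\item Let $s$ be a unit for a discrete valuation, with nonsquare residue. Then every nonzero norm from the extension obtained by adjoining $\sqrt s$ has even valuation.
\end{itemize}

\subsection*{The groups $\mathrm{SO}_7$ and $\mathrm{SO}_8$}
The following argument is an explicit version of the Brauer obstruction of \cite{CKPR}. Let $K=\bar k(a,d)$ with $a,d$ indeterminates, and let $L=K(\sqrt d)$. In setting (O) take $E=L\times K\times K$ and $A=L(\sqrt a)\times L\times L$. For $y=(y_1,c,c')$ we have
\begin{equation}\label{so8}
b_y=\qf{1,a}\otimes\Tr_{L/K}\qf{y_1}\ \perp\ \qf{c,c'}\otimes\qf{1,d}.
\end{equation}
This form is hyperbolic for $y^0=(1,a,1)$ and for $y^\infty=(\sqrt d,1,1)$.

For $\mathrm{SO}_7$, omit the last factors of $E$ and $A$ and add $\qf1$. Then $b_y\perp\qf d$ is the form \eqref{so8} with $c'=1$. So $b_{y^0}$ and $b_{y^\infty}$ are again split and isometric.

In either case, suppose that $G/T$ is retract rational. Lemma~\ref{path} gives $y$ over $K(x)$ for which \eqref{so8} is hyperbolic. Taking Clifford invariants gives
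\[
\gamma:=(a,\ d\,N_{L/K}y_1)=(d,\ cc')\quad\text{in }\Br K(x).
\]
Let $\mathfrak p$ be a closed point of $\PP^1_K$. If $d$ is a square in $K(\mathfrak p)$, the second expression has trivial residue at $\mathfrak p$. Otherwise $N_{L/K}y_1$ has even order at $\mathfrak p$, and the first expression has trivial residue. So $\gamma$ is constant. But $\gamma(0)=(a,d)\ne0$ and $\gamma(\infty)=0$, a contradiction.

\subsection*{A normalization for unitary groups}
Let $k'=k(\sqrt\delta)$ be the quadratic extension attached to $G$. Replace $k$ by the function field of the conic $X^2-\delta Y^2=-1$. Then $\delta$ is still not a square. Since $-\delta$ is always a norm, we may assume from now on that
\begin{equation}\label{norms}
-1\text{ and }\delta\text{ are norms from }k'.
\end{equation}
In particular, every hermitian form $\qf{c,c}$ is hyperbolic. We put $K'=K(\sqrt\delta)$. Note that $h_y$ is the hermitian extension of the quadratic form $\Tr_{E/K}\qf y$.

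\subsection*{The group $\mathrm U_4$}
Let $K=k(t)$ and $E=K(\sqrt t)\times K(\sqrt{\delta t})$. The form $h_y$ is hyperbolic for $y^0=(1,1)$, by \eqref{norms}, and for $y^\infty=(\sqrt t,\sqrt{\delta t})$.

Suppose that $y=(y_1,y_2)$ is as in Lemma~\ref{path}. The determinant of $h_y$ is a norm from $K'(x)$, and up to squares it equals $tN(y_1)\cdot\delta tN(y_2)$. Here $N(y_i)$ is the norm down to $K(x)$. Hence
\[
\gamma:=(\delta,N(y_1))=(\delta,N(y_2))\quad\text{in }\Br K(x).
\]
Suppose $\gamma$ has a nontrivial residue at $\mathfrak p$. Then $\delta$ is not a square in $K(\mathfrak p)$, and both $N(y_i)$ have odd order at $\mathfrak p$. The latter forces $t$ and $\delta t$ to be squares in $K(\mathfrak p)$, which is impossible. So $\gamma$ is constant. But $\gamma(0)=0$ and $\gamma(\infty)=(\delta,-t)\ne0$, a contradiction.

\section{The group $\mathrm U_{11}$}\label{eleven}

We keep assumption \eqref{norms}. Let $K=k(t,a,b)$ with $t,a,b$ indeterminates; in this section $b$ denotes this variable. Put
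\[
L_1=K(\sqrt t,\sqrt a),\qquad L_2=K(\sqrt{\delta t},\sqrt b),\qquad L_3=K(\sqrt{ab}).
\]
The algebra $E=L_1\times L_2\times L_3\times K$ has dimension $11$. Let
\[
y^0=(1,\,1,\,a/2,\,ta),\qquad y^\infty=(\sqrt t,\,\sqrt{\delta t},\,\sqrt{ab},\,tb).
\]
Write $\mathbb H$ for the hyperbolic plane. By \eqref{norms},
\[
h_{y^0}\cong\qf{1,t,a,ta}\perp\qf{1,t,b,tb}\perp\qf{a,b}\perp\qf{ta}\cong5\,\mathbb H\perp\qf{tb}.
\]
Call a nonempty product of the distinct square roots defining $L_i$ a \emph{radical}. A radical $\rho$ has trace zero over some subfield of index $2$. So $\Tr_{L_i/K}\qf\rho$ is hyperbolic. Hence also $h_{y^\infty}\cong5\,\mathbb H\perp\qf{tb}$.

Thus $G=\mathrm U(h_{y^0})$ is quasi-split. The next proposition completes the proof of Theorem~\ref{tori}.

\begin{proposition}
For the torus $T$ attached to $E$, the variety $G/T$ is not retract rational.
\end{proposition}

We follow a rational curve along a segment of Gauss valuations. The idea is in the spirit of specialization of $R$-equivalence \cite{Ko}, but no result of that theory is needed.

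\begin{proof}
Suppose otherwise, and let $y=(y_1,y_2,y_3,y_4)$ be given by Lemma~\ref{path}. Define quadratic forms over $K(x)$ by
\[
q_i=\Tr_{L_i(x)/K(x)}\qf{y_i}\quad(i=1,2,3),\qquad q_4=\qf{y_4,-tb},
\]
and let $q=q_1\perp q_2\perp q_3\perp q_4$. The hermitian extension of $q$ is hyperbolic. So the quadratic form $\qf{1,-\delta}\otimes q$ is hyperbolic.

\smallskip
\emph{Step 1: valuations.}
Let $v$ be the real valuation of $K$ that is trivial on $k$ and takes chosen $\mathbb Q$-linearly independent values on $t,a,b$. Its residue field is $k$, and its value group is $\Gamma\cong\ZZ^3$. Each $L_i/K$ is totally ramified. Let $\Gamma_i$ be the value group of $L_i$. With $\tau=v(t)/2$, $\alpha=v(a)/2$ and $\beta=v(b)/2$,
\begin{equation}\label{groups}
\Gamma_1=\Gamma+\ZZ\tau+\ZZ\alpha,\quad
\Gamma_2=\Gamma+\ZZ\tau+\ZZ\beta,\quad
\Gamma_3=\Gamma+\ZZ(\alpha+\beta).
\end{equation}
For $r\in\mathbb R$, let $v_r$ be the Gauss valuation on $K(x)$ and on $L_i(x)$:
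\[
v_r\Bigl(\sum c_jx^j\Bigr)=\min_j\,(v(c_j)+jr).
\]
On $K(x)$ its value group is $\Delta_r=\Gamma+\ZZ r$. Call $r$ \emph{generic} if $r\notin\mathbb Q\Gamma$. For generic $r$, the residue field $\kappa_r$ of $K(x)$ is $k$. Otherwise, let $e=[\Delta_r:\Gamma]$. Then $\kappa_r$ is the rational function field over $k$ generated by the residue of any unit $cx^{\pm e}$ with $c\in K$. In both cases $\delta$ is not a square in $\kappa_r$.

Diagonalize $q$ over the completion of $K(x)$ at $v_r$, and group the entries by the class $\xi\in\Delta_r/2\Delta_r$ of their valuation. Each group gives a residue form $\bar q_\xi$ over $\kappa_r$, up to a scalar. By Springer's theorem for henselian fields, each $\qf{1,-\delta}\otimes\bar q_\xi$ is hyperbolic. Its discriminant and Clifford invariant therefore vanish. With \eqref{norms}, this gives:
\begin{equation}\label{springer}
\dim\bar q_\xi\text{ is even, and }\det\bar q_\xi\text{ is a norm from }\kappa_r(\sqrt\delta).
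\end{equation}
We will also use that an element $1+\epsilon$ with $v_r(\epsilon)>0$ is a square in the completion.

\smallskip
\emph{Step 2: generic values of $r$.}
Let $i\in\{1,2,3\}$. The function $r\mapsto v_r(y_i)$ is continuous and piecewise linear, with finitely many pieces. Each piece has the form $\gamma+jr$ with $\gamma\in\Gamma_i$ and $j\in\ZZ$. Say that $y_i$ is \emph{active} on this piece if $\gamma\in\Gamma$. For generic $r$ in the piece, this means that $v_r(y_i)\in\Delta_r$.

For $r\gg0$ we have $v_r(y_i)=v(y_i^0)$, so all three $y_i$ are active. For $r\ll0$ we have $v_r(y_i)=v(y_i^\infty)$, so none is active.

Let $r$ be generic. Then $L_i(x)/K(x)$ is totally ramified at $v_r$. So $y_i=c\rho(1+\epsilon)$ with $c\in K(x)^\times$ and $v_r(\epsilon)>0$. Here $\rho=1$ if $y_i$ is active, and $\rho$ is a radical otherwise. Over the completion, $q_i$ is thus hyperbolic if $y_i$ is inactive. If $y_i$ is active, then $q_i$ is similar to
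\[
\qf{1,t}\otimes\qf{1,a},\qquad\qf{1,\delta t}\otimes\qf{1,b},\qquad\qf{1,ab}
\]
for $i=1,2,3$ respectively.

Let $\Sigma_i\subset\Delta_r/2\Delta_r$ be the set of classes containing an odd number of entries of $q_i$. It is empty if $y_i$ is inactive. Otherwise it is a coset of the subgroup generated by $\{v(t),v(a)\}$, by $\{v(t),v(b)\}$, or by $v(ab)$, respectively. By \eqref{springer} and $\dim q_4=2$, the symmetric difference of $\Sigma_1,\Sigma_2,\Sigma_3$ has at most two elements.

Now $|\Sigma_1\cap\Sigma_2|\le2$, and $|\Sigma_i\cap\Sigma_3|\le1$ for $i=1,2$. If exactly two of the $y_i$ were active, the symmetric difference would have at least four elements. Therefore
\begin{equation}\label{two}
\text{the number of active elements among $y_1,y_2,y_3$ is never $2$.}
\end{equation}

\smallskip
\emph{Step 3: the first change.}
Let $r$ decrease from $+\infty$. We reach a point $r_0$ such that all three $y_i$ are active just above $r_0$, but not all are active just below. By \eqref{two}, at least two are inactive just below $r_0$.

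Put $\Delta=\Delta_{r_0}$. By continuity from above, $v_{r_0}(y_i)\in\Delta$ for $i=1,2,3$. Suppose $y_i$ is inactive just below $r_0$, with linear piece $\gamma+jr$. By continuity from below, $\gamma\in\Delta$. So $\gamma$ gives an element of order $2$ in $(\Gamma_i\cap\Delta)/\Gamma$.

The group $\Delta/\Gamma$ is cyclic, so it has at most one element of order $2$. This element must lie in two of the groups $\Gamma_i/\Gamma$. By \eqref{groups} it is the class of $\tau$, and
\begin{equation}\label{off}
y_1\text{ and }y_2\text{ are inactive just below }r_0 .
\end{equation}
It also follows that $\alpha$, $\beta$, $\alpha+\beta\notin\Delta$. So $v(a)$ and $v(b)$ are independent in $\Delta/2\Delta$.

\smallskip
\emph{Step 4: the residue forms at $r_0$.}
The index $e=[\Delta:\Gamma]$ is finite and even. Choose $\mu=cx^{e/2}$, with $c\in K^\times$, such that $v_{r_0}(\mu)=\tau$. Put
\[
u=t/\mu^2,\qquad w_1=\sqrt t/\mu,\qquad w_2=\sqrt{\delta t}/\mu .
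\]
Then $w_1^2=u$ and $w_2^2=\delta u$. The subfield $k(u)\subset K(x)$ maps isomorphically onto $\kappa_{r_0}$. For $i=1,2$, the extension $L_i(x)/K(x)$ has ramification index $2$ and residue field $k(w_i)$ at $v_{r_0}$. The extension $L_3(x)/K(x)$ is totally ramified.

Since $v_{r_0}(y_i)\in\Delta$, we can write
\begin{equation}\label{eta}
y_i=c_i\,\eta_i\,(1+\epsilon_i),\qquad c_i\in K(x)^\times,\quad v_{r_0}(\epsilon_i)>0,
\end{equation}
with $\eta_i\in k(w_i)^\times$ for $i=1,2$ and $\eta_3=1$. For $i=1,2$ let $\psi_i=\Tr_{k(w_i)/k(u)}\qf{\eta_i}$, and let $\nu_i\in k(u)$ be the norm of $\eta_i$. Up to squares, $\det\psi_1=u\nu_1$ and $\det\psi_2=\delta u\nu_2$. Over the completion,
\[
q_1\cong2c_1\qf{1,a}\otimes\psi_1,\qquad
q_2\cong2c_2\qf{1,b}\otimes\psi_2,\qquad
q_3\cong2c_3\qf{1,ab}.
\]

The forms $q_1,q_2$ have an even number of entries in each class of $\Delta/2\Delta$. The form $q_3$ has one entry in each of two classes, which differ by $v(ab)$. By \eqref{springer}, the two entries of $q_4$ lie in these same two classes.

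The two classes occupied by $q_1$ differ by $v(a)$. So one of them, say $\xi$, contains no entry of $q_3$ or $q_4$. Then $\bar q_\xi$ has the form $\lambda\psi_1$ or $\lambda\psi_1\perp\lambda'\psi_2$. By \eqref{springer},
\begin{equation}\label{alt}
u\nu_1\quad\text{or}\quad\delta\nu_1\nu_2\quad\text{is a norm from }k'(u).
\end{equation}

\smallskip
\emph{Step 5: reciprocity.}
Let $\mathfrak p\ne0,\infty$ be a closed point of the $u$-line over $k$ at which $\nu_1$ has odd order. Then $u$ is a square in $k(\mathfrak p)$. We claim that $\delta$ is a square there too. If not, \eqref{alt} forces $\nu_2$ to have odd order at $\mathfrak p$. Then $\delta u$ is a square in $k(\mathfrak p)$, and so is $\delta$, a contradiction.

So every such $\mathfrak p$ has even degree over $k$. The divisor of $\nu_1$ has degree zero, so the orders of $\nu_1$ at $u=0$ and $u=\infty$ have the same parity. These are the orders of $\eta_1$ at $w_1=0$ and $w_1=\infty$. Thus
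\begin{equation}\label{parity}
\ord_0\eta_1\equiv\ord_\infty\eta_1\pmod2 .
\end{equation}

For $r$ near $r_0$ we still have $v_r(\epsilon_1)>0$. Also $v_r(w_1)=-\frac e2(r-r_0)$. By \eqref{eta},
\[
v_r(y_1)=v_r(c_1)+j\,v_r(w_1),\qquad
j=\begin{cases}\ord_0\eta_1&\text{if }r<r_0,\\ -\ord_\infty\eta_1&\text{if }r>r_0.\end{cases}
\]
Moreover $v_r(w_1)=\tau-v_r(\mu)\equiv\tau\pmod{\Delta_r}$. So for generic $r$ near $r_0$, the element $y_1$ is active exactly when $j$ is even. It is active just above $r_0$. By \eqref{parity} it is also active just below $r_0$. This contradicts \eqref{off}.
\end{proof}

\section{Two remarks}

\begin{remark}\label{brauer}
The obstruction used in \cite{CKPR} is the unramified Brauer group of $G/T$. For simply connected $G$ it is computed there from the subgroup of $H^1(K,\widehat T)$ of classes that vanish on all procyclic subgroups. This subgroup is zero for every maximal torus $T$ of $\mathrm{SU}(h)$ when $h$ has odd rank $n$.

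Indeed, $Q=R_{E'/K}\Gm/T$ is the torus $\{N_{E/K}(y)=N_{K'/K}(z)\}$. For odd $n$ it is a $\Gm$-torsor over $(R_{E/K}\Gm/\Gm)\times(R_{K'/K}\Gm/\Gm)$, so it is rational. The subgroup in question embeds in the analogous subgroup of $H^2(K,\widehat Q)$, which is zero for a rational torus. So that obstruction cannot detect the example of Section~\ref{eleven}.
\end{remark}

\begin{remark}
We excluded $V=\g$ in characteristic $2$ because the generic stabilizer need not be a torus. This already happens for $G_2$, where $-1\in W=S_3\times\{\pm1\}$ acts trivially on $\lt$. So $k(\lt)/k(\lt)^W$ is an $S_3$-torsor, and not a $W$-torsor as in \cite[Proposition~4]{AFR}.

The theorem of \cite{AFR} still holds in this case. The generic orbit is the twist of $(G/T_0)/\{\pm1\}$ by this $S_3$-torsor. By \cite{AFR}, $G/T_0$ is generically a torsor, under a special rational group, over the quadric
\[
Z_1Z_2+Y_1Y_2+Y_1Y_3+Y_2Y_3=0,
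\]
on which $-1$ exchanges $Z_1$ and $Z_2$. This involution is generically free, so the torsor descends to the quotient. The quotient is $\PP^3$, with coordinates $(Y_1:Y_2:Y_3:Z_1+Z_2)$ and a linear action of $S_3$. All its twists are rational, hence so is the generic orbit.
\end{remark}

\end{document}
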